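# Asymptotic sharpness of the Barba and Ehlich determinant bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the known upper bounds for the determinant of an $n\times n$ matrix of cube roots of unity are asymptotically sharp. These are the Barba bound for $n\equiv1\pmod 3$ and the Munemasa–Nuñez Ponasso bound for $n\equiv 2\pmod 3$. Earlier infinite families reached about $0.707$ and $0.822$ of these bounds, and ours reach $1-o(1)$. The same method shows that Ehlich's 1964 bound for $\pm1$ matrices of order $n\equiv3\pmod 4$ is asymptotically sharp.

## 1. Introduction

Let $\mu_p$ be the group of complex $p$-th roots of unity. Let $\gamma_p(n)$ be the maximum of $|\det M|$ over all $n\times n$ matrices with entries in $\mu_p$. Hadamard's bound $\gamma_p(n)\le n^{n/2}$ is attained precisely by the matrices with $MM^*=nI$, which are called $\mathrm{BH}(n,p)$ matrices.

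### Previous results

In his thesis, Nuñez Ponasso [11, §5.2] extended Barba's bound [1] to roots of unity (see also [12]). For $3\nmid n$ his result is
$$\gamma_3(n)\le B(n):=\sqrt{2n-1}\,(n-1)^{(n-1)/2}.$$
He showed that equality holds for $n=4,7,10,13$. In each of the classes $n\equiv1,2\pmod 3$ he constructed an infinite family whose ratio to $B(n)$ tends to $1/\sqrt2$ [11, §5.3].

Munemasa and Nuñez Ponasso [10] recently sharpened the upper bound for $n\equiv2\pmod3$. For $n\ge26$, put $h=n-2$ and write $n=n_1+n_2+n_3+n_4$ with parts differing by at most one. They proved that $\gamma_3(n)\le U(n)$, where
$$U(n)^2=h^{n-4}\prod_{i=1}^4(h+3n_i)\,\Bigl(1-\sum_{i=1}^4\frac{n_i}{h+3n_i}\Bigr)=\Bigl(\frac{1029}{256}+O(1/n)\Bigr)h^n .$$
The family from the thesis reaches about $0.822\,U(n)$.

The model for that result is Ehlich's bound [8]. For $n\equiv3\pmod4$ and $n\ge63$ it states that $\gamma_2(n)\le E(n)$, where
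$$E(n)^2=\frac{4\cdot11^6}{7^7}\,n(n-1)^6(n-3)^{n-7}.$$
According to the survey [7, §5.2], the best ratio to $E(n)$ known along an infinite family is $0.48$, due to Browne, Egan, Hegarty and Ó Catháin [2]. In the other three classes modulo 4, the classical upper bounds are attained infinitely often [2].

### New results

We raise all three ratios to $1$.

**Theorem A.** $\displaystyle\limsup_{n\equiv1\ (3)}\gamma_3(n)/B(n)=1$.

**Theorem B.** If $n=12\cdot9^f+2$ with $f\ge8$, then
$$\gamma_3(n)^2\ge\frac{1029}{256}(n-2)^n,\qquad\text{and hence}\qquad \frac{\gamma_3(n)}{U(n)}\ge1-\frac1{n-2}.$$

**Theorem C.** If $n=28\cdot4^f+3$ with $f\ge14$, then
$$\gamma_2(n)^2\ge\frac{4\cdot11^6}{7^7}(n-3)^n,\qquad\text{and hence}\qquad \frac{\gamma_2(n)}{E(n)}\ge1-\frac8{n-3}.$$

Together with the upper bounds, these theorems determine the optimal constants:
$$\limsup_{n\equiv1\,(3)}\frac{\gamma_3(n)}{n^{n/2}}=\sqrt{\frac2e},\qquad
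\limsup_{n\equiv2\,(3)}\frac{\gamma_3(n)}{n^{n/2}}=\frac{7\sqrt{21}}{16e},\qquad
\limsup_{n\equiv3\,(4)}\frac{\gamma_2(n)}{n^{n/2}}=\frac{2\cdot11^3}{7^{7/2}e^{3/2}}.$$
Our families are sparse. We do not decide whether any of the three bounds is attained exactly for infinitely many $n$.

### Method and notation

Each proof starts from a small singular matrix, the *seed*, whose nonzero singular values are those that the upper bound requires. We write the seed as a sum of Hadamard matrices and place the summands on the parallel classes of an affine plane. We then border the result with vectors spanning its left and right kernels. For Theorem A, a further argument removes the entries that are not roots of unity.

The affine-plane step is a matrix-valued form of Dillon's spread construction [6]. Two of the seeds are modelled on Paley's matrices [13], and Section 5 uses a block construction of Kharaghani [9].

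Throughout, $p\in\{2,3\}$, $\zeta=e^{2\pi i/p}$, $\mathcal O=\mathbb Z[\zeta]$ and $\lambda=1-\zeta$. For $p=3$ we write $\omega=\zeta$ and $\theta=\omega-\omega^2=1+2\omega=\sqrt{-3}$. In that case $\lambda$ is a unit multiple of $\theta$, and $\lambda^2$ is a unit multiple of $3$.

We write $\|\cdot\|$ for the Frobenius norm, $J$ for an all-ones matrix and $\mathbf 1$ for an all-ones column. The bracket $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise. A *monomial* matrix has exactly one nonzero entry in each row and column, and that entry lies in $\mu_p$.

We use the following known matrices, together with the fact that Kronecker products of BH matrices are BH matrices.

* A $\mathrm{BH}(28,2)$ exists [13], as do a $\mathrm{BH}(3,3)$ and a $\mathrm{BH}(6,3)$ [3].
* A $\mathrm{BH}(3\cdot4^t,3)$ exists for every $t\ge0$. This is a case of a theorem of de Launey [5], stated in [11, §4.3.1]. It also follows from the $(3\cdot4^t,3,3\cdot4^t,4^t)$ relative difference sets of Davis, Jedwab and Mowbray [4].

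## 2. Sums of Hadamard matrices

Call a square matrix over $\mathcal O$ *admissible* if

* every entry is congruent to $1$ modulo $\lambda$,
* all row sums are congruent to each other modulo $\lambda^2$, and
* all column sums are congruent to each other modulo $\lambda^2$.

**Lemma 1.** *Let $k>2$ and suppose that a $\mathrm{BH}(k,p)$ exists. Every admissible $k\times k$ matrix $S$ is a sum of $t$ matrices $\mathrm{BH}(k,p)$, for some $t\equiv1\pmod p$. If $S$ has entries in $\mu_p$, we can take $t\le6pk^2+1$.*

*Proof.* Call a BH matrix *dephased* if its last row and column consist of ones. Every other row of such a matrix has sum zero, and so contains every element of $\mu_p$. It is standard that $4\mid k$ if $p=2$ and that $3\mid k$ if $p=3$. Thus $\lambda^2\mid k$, and all row and column sums of a dephased matrix are divisible by $\lambda^2$.

If $H$ is a BH matrix, then $-H=\zeta H+\dots+\zeta^{p-1}H$. Hence, for monomial $P$ and $Q$, the matrix $(I-P)H(I-Q)$ is a sum of $2p$ BH matrices. We claim that for every unit $u$ of $\mathcal O$, each of the following has this form:
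$$\text{(a)}\quad u\lambda\,(\mathbf e_a-\mathbf e_k)(\mathbf e_b-\mathbf e_k)^{\mathsf T}\quad(a,b<k),\qquad\qquad\text{(b)}\quad u\lambda^2\,\mathbf e_a\mathbf e_b^{\mathsf T}\quad(a,b\le k).$$

For (a), write $u\lambda=v-v'$ with distinct $v,v'\in\mu_p$. Take a dephased matrix with $(a,b)$ entry $v/v'$, and multiply it by $v'$ to obtain $H$. Let $P$ and $Q$ be the transpositions $(a\,k)$ and $(b\,k)$.

For (b), let $P$ multiply row $a$ by $\zeta$ and let $Q$ multiply column $b$ by $\zeta^{\pm1}$. The only nonzero entry of $(I-P)H(I-Q)$ is then $(1-\zeta)(1-\zeta^{\pm1})H_{ab}$. This can be any unit multiple of $\lambda^2$.

The row and column sums of $S$ are congruent to $k\equiv0$ modulo $\lambda$. Multiplying one column of a BH matrix by $\zeta$ changes every row sum by $-\lambda$ modulo $\lambda^2$, and it preserves every column sum modulo $\lambda^2$. The transposed statement holds for multiplying a row. Starting from a dephased matrix, we therefore obtain a BH matrix $H_0$ with the same row and column sums as $S$ modulo $\lambda^2$.

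Put $R=S-H_0$. Its entries lie in $\lambda\mathcal O$, and its row and column sums lie in $\lambda^2\mathcal O$. The matrix
$$R'=R-\sum_{a,b<k}R_{ab}(\mathbf e_a-\mathbf e_k)(\mathbf e_b-\mathbf e_k)^{\mathsf T}\tag{1}$$
has the same row and column sums as $R$, and it is supported on the last row and column. Its entries therefore lie in $\lambda^2\mathcal O$. Every element of $\mathcal O$ is a sum of units, so $R$ is a sum of matrices of types (a) and (b). This proves the first assertion.

Now suppose that $S$ has entries in $\mu_p$. Each $R_{ab}$ is zero or a unit multiple of $\lambda$, so at most $k^2$ matrices of type (a) are used. Moreover,
$$\sum_{a,b}|R'_{ab}|\le\bigl(2k-1+3(k-1)^2\bigr)|\lambda|\le3k^2|\lambda|.$$
Every $z\in\mathcal O$ is a sum of at most $2|z|/\sqrt3$ units. This is clear for $p=2$. For $p=3$, write $z$ as a combination of two adjacent sixth roots of unity with integer coefficients $x,y\ge0$. Then $|z|^2=x^2+xy+y^2\ge\frac34(x+y)^2$.

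Since $|\lambda|\ge\sqrt3$, at most $2k^2$ matrices of type (b) are used. Hence $t\le1+2p\cdot3k^2$. ∎

## 3. Inflation

Let $S$ be a $k\times k$ matrix. Its *borders* are two given $k\times r$ matrices $Y,Z$ with entries in $\mu_p$. Suppressing the borders from the notation, put
$$\widetilde S=\begin{pmatrix}0&Z^*\\Y&S\end{pmatrix},\qquad \Phi(S)=\frac{|\det\widetilde S|}{k^{(k+r)/2}}.$$

**Lemma 2.**

1. *If $S$ has entries in $\mu_p$, then $\gamma_p(k+r)\ge\Phi(S)\,k^{(k+r)/2}$.*
2. *If the columns of $Y$ and $Z$ are orthogonal bases of $\ker S^*$ and $\ker S$ respectively, then $\Phi(S)^2=\prod(\sigma^2/k)$. The product is over the nonzero singular values $\sigma$ of $S$.*

*Proof.* The determinant is an affine function of each entry, and $0$ is the mean of $\mu_p$. We can therefore replace the zeros of $\widetilde S$ one at a time by elements of $\mu_p$ without decreasing $|\det|$. This proves the first part.

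For the second part, use a singular value decomposition of $S$ whose null vectors are the columns of $Y/\sqrt k$ and $Z/\sqrt k$. It gives $|\det\widetilde S|=k^r\prod\sigma$, where the product has $k-r$ factors. ∎

Let $q$ be a prime power, and let $L_0,\dots,L_q$ be the one-dimensional subspaces of $\mathbb F_q^2$. Define $q^2\times q^2$ matrices by $\Pi_i(x,y)=[x-y\in L_i]$.

Suppose that $S=H_0+\dots+H_q$, where each $H_i$ is a $\mathrm{BH}(k,p)$. The *inflation* of $S$ with *correction* $\Delta\in\mathbb C^{k\times k}$ is the matrix
$$X=\sum_{i=0}^qH_i\otimes\Pi_i+\Delta\otimes I_{q^2}$$
of order $kq^2$, with borders $Y\otimes\mathbf 1$ and $Z\otimes\mathbf 1$. The number $r$ of border vectors does not change.

**Lemma 3.** *Regard $X$ as an array of $k\times k$ blocks indexed by pairs of points of $\mathbb F_q^2$. Every diagonal block equals $S+\Delta$, and every other block has entries in $\mu_p$. The row and column sums of $X$ are those of $qS+\Delta$. Moreover,*
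$$\Phi(X)=\Phi(S+\Delta/q)\prod_{i=0}^q\bigl|\det(I+H_i^{-1}\Delta/q)\bigr|^{q-1}.\tag{2}$$

*Proof.* The zero vector lies in every $L_i$, and each nonzero vector lies in exactly one. Each $\Pi_i$ has row and column sums $q$. This proves the assertions before (2).

An additive character $\chi$ of $\mathbb F_q^2$ satisfies $\Pi_i\chi=q\chi$ if it is trivial on $L_i$, and $\Pi_i\chi=0$ otherwise. Each nontrivial character is trivial on exactly one $L_i$, and each $i$ arises from $q-1$ nontrivial characters.

Pass to the orthonormal basis $\{\chi/q\}$. Then $\widetilde X$ becomes the direct sum of
$$\begin{pmatrix}0&qZ^*\\qY&qS+\Delta\end{pmatrix}$$
and $q-1$ copies of each $qH_i+\Delta$. Divide by $q\sqrt k$ and take determinants. Since $H_i/\sqrt k$ is unitary, we obtain (2). ∎

**Proposition 4.** *Let $k>2$ and suppose that a $\mathrm{BH}(k,p)$ exists. Let $S$ be an admissible $k\times k$ matrix with entries in $\mu_p$. If $q\ge6pk^2$ is a power of $p$ and $n=kq^2+r$, then*
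$$\gamma_p(n)\ge\Phi(S)\,(n-r)^{n/2}.$$

*Proof.* Lemma 1 writes $S$ as a sum of $t\le q+1$ BH matrices, where $t\equiv q+1\pmod p$. Append zero sums $H+\zeta H+\dots+\zeta^{p-1}H$ until there are $q+1$ summands, and inflate with $\Delta=0$. By Lemma 3, the result $X$ has entries in $\mu_p$ and satisfies $\Phi(X)=\Phi(S)$. Now apply Lemma 2(1). ∎

## 4. Proofs of Theorems B and C

### Proof of Theorem B

Let $g$ generate $\mathbb F_4^\times$. Define a function $\tau:\mathbb F_4\times\mathbb Z_3\to\mu_3$ by
$$\tau(0,x)=\omega^2,\qquad\tau(g^j,x)=\omega^{(x-j)^2}\qquad(j,x\in\mathbb Z_3).$$
Let $S=(\tau(u-v))_{u,v}$, a matrix of order $12$. It is normal, and its eigenvalues are the character sums of $\tau$.

Let $\psi$ be an additive character of $\mathbb F_4$ and let $\alpha\in\mathbb Z_3$. Since $\sum_x\omega^{x^2+\alpha x}=\theta\omega^{-\alpha^2}$, we have
$$\sum_{b,x}\tau(b,x)\psi(b)\omega^{\alpha x}=3\omega^2[\alpha=0]+\theta\omega^{-\alpha^2}\sum_{j\in\mathbb Z_3}\psi(g^j)\omega^{\alpha j}.$$
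If $\psi$ is nontrivial, then $\psi(g^j)=2[j=j_0]-1$ for some $j_0$. The eigenvalues are therefore as follows.

| $\psi$ | $\alpha$ | eigenvalue | squared modulus | number |
|---|---|---|---|---|
| trivial | $0$ | $3\omega$ | $9$ | $1$ |
| nontrivial | $0$ | $4\omega^2-\omega$ | $21$ | $3$ |
| nontrivial | $\pm1$ | $2\theta\omega^{\alpha j_0-1}$ | $12$ | $6$ |
| trivial | $\pm1$ | $0$ | $0$ | $2$ |

All row and column sums equal $3\omega$, so $S$ is admissible. The two functions $(b,x)\mapsto\omega^{\pm x}$ form an orthogonal basis of both kernels. With these as borders, Lemma 2(2) gives
$$\Phi(S)^2=\frac9{12}\Bigl(\frac{21}{12}\Bigr)^3=\frac{1029}{256}.$$
Since $3^8\ge18\cdot12^2$, Proposition 4 with $q=3^f$ proves the first inequality.

For these $n$, two of the parts $n_i$ equal $h/4$ and two equal $h/4+1$. Hence
$$U(n)^2=\frac{1029}{256}h^n\Bigl(1+\frac{12}{7h}\Bigr)\Bigl(1+\frac4{21h}\Bigr)\le\frac{1029}{256}h^ne^{2/h}.$$
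Thus $\gamma_3(n)/U(n)\ge e^{-1/h}\ge1-1/h$. ∎

### Proof of Theorem C

Let $Q$ be the $7\times7$ matrix whose $(i,j)$ entry is the Legendre symbol of $i-j$ modulo $7$. It satisfies $Q^{\mathsf T}=-Q$, $Q\mathbf 1=0$ and $QQ^{\mathsf T}=7I-J$. Its eigenvalues are thus $0$ (once) and $\pm\sqrt{-7}$. Put
$$S=Q\otimes(J_4-2I_4)+I_7\otimes J_4.$$
This is a normal $\pm1$ matrix of order $28$. Its row and column sums all equal $4$, so it is admissible.

Each eigenvalue $\nu$ of $Q$ gives the eigenvalue $2\nu+4$ of $S$ once, and the eigenvalue $-2\nu$ three times. The squared singular values of $S$ are therefore $16,44,28,0$, with multiplicities $1,6,18,3$.

Both kernels have the orthogonal basis $\mathbf 1_7\otimes v$, where $v$ runs over
$$(1,1,-1,-1),\qquad(1,-1,1,-1),\qquad(1,-1,-1,1).$$
With these as borders, Lemma 2(2) gives
$$\Phi(S)^2=\frac{16}{28}\Bigl(\frac{44}{28}\Bigr)^6=\frac{4\cdot11^6}{7^7}.$$
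Since $2^{14}\ge12\cdot28^2$, Proposition 4 with $q=2^f$ proves the first inequality. The second follows from $n(n-1)^6\le(n-3)^7e^{15/(n-3)}$. ∎

## 5. Seeds whose entries are not roots of unity

From now on $p=3$. The seed for Theorem A does not have entries in $\mu_3$, so the diagonal blocks of its inflation must be corrected. To measure the cost of a correction, define
$$\Psi(S)=\log\Phi(S)-\frac12\Bigl(\frac{\|S\|^2}{k}-k\Bigr)$$
for a bordered matrix $S$ of order $k$ with $\Phi(S)>0$. If $S$ has entries in $\mu_3$, then $\Psi(S)=\log\Phi(S)$.

By Lemma 3, an inflation $X$ of $S$ satisfies $\|X\|^2=q^2\|S+\Delta\|^2+(q^4-q^2)k^2$. Equivalently,
$$\frac{\|X\|^2}{kq^2}-kq^2=\frac{\|S+\Delta\|^2}{k}-k.\tag{3}$$
By (2) and (3), inflation with $\Delta=0$ preserves $\Psi$.

**Lemma 5.** *Let $S$ be a sum of $t$ matrices $\mathrm{BH}(k,3)$, with $\Phi(S)>0$. Fix a correction $\Delta$, and let $K_1,\dots,K_s$ be $\mathrm{BH}(k,3)$ matrices with sum zero. For large prime powers $q$ with $q+1\equiv t\pmod s$, let $X_q$ be the inflation that uses the $t$ given summands and $(q+1-t)/s$ copies of each $K_j$. As $q\to\infty$ through such values,*
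$$\Psi(X_q)\longrightarrow\Psi(S)-\frac1{4s}\sum_{j=1}^s\|G_j+G_j^*\|^2,\qquad\text{where }G_j=K_j^{-1}\Delta .$$

*Proof.* The matrices $G=H_i^{-1}\Delta$ in (2) range over a fixed finite set. Uniformly on this set,
$$\log|\det(I+G/q)|=\frac{\operatorname{Re}\operatorname{tr}G}q-\frac{\operatorname{Re}\operatorname{tr}(G^2)}{2q^2}+O(q^{-3}).$$
Also, $\sum_iH_i^{-1}=\sum_iH_i^*/k=S^*/k$. Hence (2) gives
$$\log\Phi(X_q)\longrightarrow\log\Phi(S)+\frac{\operatorname{Re}\operatorname{tr}(S^*\Delta)}k-\frac1{2s}\sum_j\operatorname{Re}\operatorname{tr}(G_j^2).$$
We have $\operatorname{Re}\operatorname{tr}(G_j^2)=\frac12\|G_j+G_j^*\|^2-\|G_j\|^2$ and $\|G_j\|^2=\|\Delta\|^2/k$. The limit therefore equals
$$\log\Phi(S)+\frac{\|S+\Delta\|^2-\|S\|^2}{2k}-\frac1{4s}\sum_j\|G_j+G_j^*\|^2 .$$
Subtracting half of (3) proves the lemma. ∎

A correction is thus cheap when the matrices $G_j$ are nearly skew-Hermitian. The next lemma supplies suitable $K_j$ for corrections that are $\pm\theta$ times a monomial matrix.

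**Lemma 6.** *Suppose that a $\mathrm{BH}(k,3)$ exists, that $m$ is a power of $3$, and that $N=km^2$. Then there are three $\mathrm{BH}(N,3)$ matrices $W_u$, for $u\in\mu_3$, such that*
$$\sum_uW_u=0\qquad\text{and}\qquad\|W_u-W_u^*\|^2\le3N^2/m.$$

*Proof.* Let $A$ be a $\mathrm{BH}(k,3)$, and let $f_l$ ($l\in\mathbb Z_m$) be the rows of a $\mathrm{BH}(m,3)$. The matrices $F_l=f_l^*f_l$ are Hermitian and have entries in $\mu_3$. They satisfy $F_lF_{l'}=m[l=l']F_l$ and $\sum_lF_l=mI$.

Define $W_u$ by its blocks, indexed by $0\le i,j<m$:
$$(W_u)_{ij}=\begin{cases}uA\otimes F_{i+j}&\text{if }i\le j,\\ \bar uA^*\otimes F_{i+j}&\text{if }i>j.\end{cases}$$
The relations above give $W_uW_u^*=NI$, and clearly $\sum_uW_u=0$. The matrix $W_u-W_u^*$ vanishes outside the diagonal blocks. These blocks contain $N^2/m$ entries, each of squared modulus at most $3$. ∎

**Proposition 7.** *Let $S_0$ be a $54\times54$ matrix with entries in $\theta\mathcal O$, all of whose row and column sums are divisible by $3$. Suppose that it has borders with $r$ columns and that $\Phi(S_0)>0$. For every $\varepsilon>0$ there are arbitrarily large multiples $N$ of $3$ such that*
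$$\gamma_3(N+r)\ge e^{\Psi(S_0)-\varepsilon}N^{(N+r)/2}.$$

*Proof.* **Step 1: pass to an admissible matrix.** Let $H$ be a dephased $\mathrm{BH}(54,3)$. Then $S_0+H$ is admissible. By Lemma 1,
$$S_0=(S_0+H)+\omega H+\omega^2H$$
is a sum of $t$ BH matrices with $3\mid t$. After appending $H+\omega H+\omega^2H$ if necessary, we may assume that $t\equiv3\pmod6$. Every odd power $q$ of $2$ then satisfies $q+1\equiv t\pmod 6$.

Let $C_1,\dots,C_6$ be the circulants whose first rows are the cyclic shifts of $(1,\omega,\omega)$ and of $(1,\omega^2,\omega^2)$. They are $\mathrm{BH}(3,3)$ matrices with $C_jJ_3=\pm\theta J_3$, and their sum is $\theta J_3-\theta J_3=0$. Take a $\mathrm{BH}(18,3)$ matrix $A$, and put
$$K_j=C_j\otimes A,\qquad\Delta=J_3\otimes A.$$
Each $G_j=\pm\theta^{-1}J_3\otimes I$ is skew-Hermitian, because $\theta$ is purely imaginary.

By Lemma 5, a sufficiently large odd power $q$ of $2$ gives an inflation $S_1$ with
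$$\Psi(S_1)\ge\Psi(S_0)-\varepsilon/2.$$
By Lemma 3, all entries of $S_1$ are congruent to $1$ modulo $\theta$, and all its row and column sums are divisible by $3$. In particular $S_1$ is admissible. Its order is $k=54q^2=18\cdot3q^2$, so a $\mathrm{BH}(k,3)$ exists by the results quoted in Section 1. We now fix $S_1$.

**Step 2: split the error into monomial pieces.** Let $H'$ be a dephased $\mathrm{BH}(k,3)$. The entries of $H'-S_1$ lie in $\lambda\mathcal O$, and its row and column sums lie in $\lambda^2\mathcal O$. By the argument at (1), $H'-S_1$ is a sum of matrices of types (a) and (b).

Each matrix of these types has the form $\theta(P-P')$ with $P$ and $P'$ monomial. For type (a), take two permutation matrices that differ by interchanging rows $a$ and $k$, and scale both by a suitable element of $\mu_3$. For type (b), take two monomial matrices that differ only in the value of the $(a,b)$ entry. Hence
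$$H'=S_1+\Delta_1+\dots+\Delta_d,$$
where each $\Delta_j$ is $\pm\theta$ times a monomial matrix. The number $d$ is now fixed.

**Step 3: make the corrections one at a time.** Let $m$ be a large power of $3$ with $3d/m\le\varepsilon/2$. We construct admissible matrices $X_0,\dots,X_d$ with the following properties.

* $X_j$ has order $km_j^2$, where $m_j\ge m$ is a power of $3$.
* Its diagonal $k\times k$ blocks equal $S_1+\Delta_1+\dots+\Delta_j$, and all its other entries lie in $\mu_3$.
* $\Psi(X_j)\ge\Psi(S_1)-3j/m$.

Since $m$ is large, Lemma 1 and padding with zero sums express $S_1$ as a sum of $m+1$ BH matrices. Let $X_0$ be the corresponding inflation with zero correction. It has all the required properties, with $m_0=m$.

Suppose that $X_{j-1}$ has been constructed, and let $N'=km_{j-1}^2$ be its order. By Lemmas 6 and 1, it is a sum of $t'\equiv1\pmod3$ matrices $\mathrm{BH}(N',3)$. Take the correction $\Delta=\Delta_j\otimes I=\pm\theta P$, where $P$ is monomial of order $N'$. In Lemma 5, use the three matrices $K_u=PW_u$, with $W_u$ from Lemma 6. Then $G_u=\pm\theta W_u^*/N'$, and so
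$$\|G_u+G_u^*\|^2=\frac{3\|W_u-W_u^*\|^2}{N'^2}\le\frac9m .$$
By Lemma 5, inflation over a sufficiently large field of characteristic $3$ lowers $\Psi$ by at most $3/m$. Let $X_j$ be such an inflation.

Lemma 3 shows that $X_j$ has the stated blocks. It also shows that every row and column sum of $X_j$ is congruent modulo $3$ to the corresponding sum of $\Delta$. Since $\theta u\equiv\theta\pmod3$ for all $u\in\mu_3$, these sums are congruent to each other. Thus $X_j$ is admissible.

The diagonal blocks of $X_d$ equal $H'$, so all entries of $X_d$ lie in $\mu_3$. Consequently
$$\log\Phi(X_d)=\Psi(X_d)\ge\Psi(S_0)-\varepsilon.$$
Apply Lemma 2(1) to $X_d$. Its order $N\ge km^2$ is a multiple of $3$ and can be made arbitrarily large. ∎

## 6. Proof of Theorem A

Let $\eta$ be the quadratic character of $\mathbb F_3$, so that $\eta(0)=0$ and $\eta(\pm1)=\pm1$. Index rows by pairs $(\sigma,x)$ and columns by pairs $(\rho,y)$. Here $\sigma,\rho\in\{0,1\}$, and $x=(x_0,x_1,x_2)$ and $y=(y_0,y_1,y_2)$ lie in $\mathbb F_3^3$. Define a $54\times54$ integer matrix $T$ by
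$$T_{(\sigma,x),(\rho,y)}=[x_\rho=y_2]\,[x_2=y_\sigma]-(-1)^\sigma\eta(x_\rho-y_{1-\sigma})\,\eta(x_2-y_2)\,\bigl[x_{1-\rho}=(-1)^{\rho+\sigma}y_\sigma\bigr].$$

**Lemma 8.** *All row and column sums of $T$ equal $6$. Its squared singular values are $36,18,0$, with multiplicities $1,40,13$. Its left and right kernels coincide and have an orthogonal basis with entries in $\mu_3$.*

*Proof.* In each of the two copies of $\mathbb C^{27}$, pass to the orthonormal basis of normalized characters $x\mapsto\omega^{a\cdot x}$. Let $3\widehat T$ be the matrix of $T$ in this basis, with rows $(\sigma,a)$ and columns $(\rho,b)$.

For $c,x\in\mathbb F_3$ we have $\sum_y\eta(x-y)\omega^{cy}=-\theta\eta(c)\omega^{cx}$. Since $\theta^2=-3$, this gives
$$\begin{aligned}\widehat T_{(\sigma,a),(\rho,b)}={}&[a_{1-\rho}=b_{1-\sigma}=0,\ a_\rho=b_2,\ a_2=b_\sigma]\\
&+(-1)^\sigma\eta(a_\rho a_2)\,\bigl[a_\rho=b_{1-\sigma},\ a_2=b_2,\ a_{1-\rho}=(-1)^{\rho+\sigma}b_\sigma\bigr].\end{aligned}$$

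Reading off the nonzero entries row by row splits $\widehat T$ into the blocks in the table below. There $\mathbf e_0,\mathbf e_1,\mathbf e_2$ is the standard basis of $\mathbb F_3^3$, the parameters $s,t,v$ range over $\{\pm1\}$, and $\sigma,\rho$ range over $\{0,1\}$.

| rows | columns | block | number |
|---|---|---|---|
| $(0,0),\ (1,0)$ | $(0,0),\ (1,0)$ | $J_2$ | $1$ |
| $(0,s\mathbf e_\rho),\ (1,s\mathbf e_\rho)$ | $(\rho,s\mathbf e_2)$ | $(1\ \ 1)^{\mathsf T}$ | $4$ |
| $(\sigma,s\mathbf e_2)$ | $(0,s\mathbf e_\sigma),\ (1,s\mathbf e_\sigma)$ | $(1\ \ 1)$ | $4$ |
| $(0,s\mathbf e_\rho+t\mathbf e_2),\ (1,t\mathbf e_\rho+s\mathbf e_2)$ | $(\rho,t\mathbf e_0+s\mathbf e_2),\ (\rho,s\mathbf e_1+t\mathbf e_2)$ | $\begin{pmatrix}1&st\\-st&1\end{pmatrix}$ | $8$ |
| $(0,(v,s,t)),\ (1,(s,-v,t))$ | $(0,(s,v,t)),\ (1,(-v,s,t))$ | $t\begin{pmatrix}v&s\\-s&v\end{pmatrix}$ | $8$ |

The remaining eight rows, those with $a_0a_1\ne0$ and $a_2=0$, are zero. So are the corresponding eight columns.

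The first block shows that $T\mathbf 1=T^{\mathsf T}\mathbf 1=6\cdot\mathbf 1$, and its nonzero singular value is $2$. The other blocks contribute $4+4+16+16=40$ singular values equal to $\sqrt2$. This proves the assertions about sums and singular values.

The table also identifies the two kernels. Both equal the $13$-dimensional space $V$ of functions of $(\sigma,x_0,x_1)$ that are orthogonal to the five functions
$$1,\qquad\omega^{\pm x_0},\qquad\omega^{\pm x_1}.$$

It remains to find the basis. Put $\chi_0=\omega^{-x_0-x_1}$, which lies in $V$. Let $\chi$ range over the three characters
$$\omega^{x_0+x_1},\qquad\omega^{x_0-x_1},\qquad\omega^{x_1-x_0}.$$
Their restrictions to the line $x_0+x_1=0$ are distinct. Let $\kappa$ range over the four functions $\mathbb F_3\to\{\pm1\}$ with $\kappa(0)\kappa(1)\kappa(2)=1$. Any two of these agree at exactly one point. Define twelve functions with values in $\mu_3$ by
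$$w_{\chi,\kappa}(\sigma,x)=\chi(x)\,\omega^{(-1)^\sigma\kappa(x_0+x_1)}.$$
Summing $w_{\chi,\kappa}$ over $\sigma$ gives $-\chi$. Hence $w_{\chi,\kappa}$ lies in $V$ and is orthogonal to $\chi_0$. Next,
$$\sum_\sigma w_{\chi,\kappa}\overline{w_{\chi',\kappa'}}=\chi\overline{\chi'}\cdot\bigl(3[\kappa(x_0+x_1)=\kappa'(x_0+x_1)]-1\bigr).$$
If $\chi\ne\chi'$, this sums to zero on each line $x_0+x_1=c$. If $\chi=\chi'$ and $\kappa\ne\kappa'$, its total is a multiple of $2-1-1=0$. So these twelve functions and $\chi_0$ form an orthogonal basis of $V$. ∎

*Proof of Theorem A.* Put $S_0=\theta T$, and use the basis from Lemma 8 for both borders, so that $r=13$. The nonzero squared singular values of $S_0$ are $108$ (once) and $54$ (forty times). Lemma 2(2) gives $\Phi(S_0)=\sqrt2$. Also $\|S_0\|^2/54=42$, so
$$\Psi(S_0)=\log\sqrt2+6.$$

The row and column sums of $S_0$ equal $6\theta$, so Proposition 7 applies. For every $\varepsilon>0$ it gives arbitrarily large $n=N+13\equiv1\pmod3$ with
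$$\gamma_3(n)\ge\sqrt2\,e^{6-\varepsilon}N^{n/2}.$$
On the other hand,
$$B(n)=\sqrt{\frac{2n-1}{n-1}}\,(N+12)^{n/2}=(1+o(1))\sqrt2\,e^6N^{n/2}.$$
The limit superior of $\gamma_3(n)/B(n)$ over $n\equiv1\pmod3$ is therefore at least $e^{-\varepsilon}$ for every $\varepsilon>0$. By the Barba bound it is at most $1$. ∎
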